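\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\GG}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fR}{\mathfrak R}
\newcommand{\vk}{\varkappa}
\newcommand{\pr}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
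\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Root subgroups on arbitrary spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group with a Borel subgroup $B$ and let $X$ be a spherical $G$-variety, not assumed to be affine or complete. We prove a criterion, in terms of the colored fan, for an additive group action on an open subset of $X$ to extend to $X$ once its vector field does. This leads to a classification of all $B$-root subgroups on $X$. For every $X$, we describe combinatorially the weights of the $B$-root subgroups moving a given $G$-stable prime divisor. For every horospherical $X$, we list all $B$-root subgroups, vertical and horizontal, in terms of the root system and the colored fan.
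\end{abstract}

\maketitle

\section*{Introduction}

Suppose an algebraic group $F$ acts on a variety $X$ over an algebraically closed field $\KK$ of characteristic zero. An \emph{$F$-root subgroup} on $X$ is a subgroup of $\Aut(X)$ that comes from a nontrivial action of $\GG_a=(\KK,+)$ and is normalized by $F$. Its vector field is $F$-semiinvariant, and the corresponding character is its \emph{weight}.

On a toric variety, the root subgroups for the acting torus correspond to the Demazure roots of the fan \cite{Dem}. These are defined by three conditions. The first two involve only the rays of the fan and guarantee that a certain vector field is regular. The third involves all the cones and guarantees that this field can be integrated.

Now let $G$ be a connected reductive group with a Borel subgroup $B$ and let $X$ be a \emph{spherical} $G$-variety, that is, a normal $G$-variety with an open $B$-orbit. For affine $X$, $B$-root subgroups were studied in \cite{AA,AZ1} and $G$-root subgroups in \cite{LP}. For general $X$, Avdeev and Zhgoon \cite{AZ2} described the $B$-root subgroups on an open chart and posed the problem of deciding which of them extend to $X$. They split it into extending the vector field and integrating it, the second step being automatic when $X$ is affine or complete. For horospherical $X$, they classified the so-called standard subgroups and found the weights of all horizontal ones (those not preserving the open $B$-orbit) when the fan has convex support. For the remaining, vertical, subgroups they gave sufficient conditions, and a full answer when $G$ has semisimple rank one and $X$ is affine or complete. Existence theorems for quasiaffine $X$ were later proved in \cite{AZ3}. Vector fields and automorphisms of smooth complete toroidal varieties are treated in \cite{BB} and, in the horospherical case, in \cite{BHK}.

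In this paper we solve the extension problem for all spherical varieties. The central result, Theorem~\ref{thm_int}, is the general form of Demazure's third condition. Call a colored cone \emph{missing} if it is minimal among those not in the colored fan of $X$ and is not an uncolored ray. Let $\xi$ be a vector field on $X$ that is integrable on some open subset. Then $\xi$ is integrable on $X$ if and only if the relative interior of each missing cone contains a $G$-invariant valuation preserved by $\xi$. No semiinvariance of $\xi$ is required. When the condition fails, we find the smallest spherical variety containing $X$ on which $\xi$ is integrable.

For $B$-semiinvariant $\xi$, the valuations preserved by $\xi$ are given by explicit inequalities. Together with a regularity test along colors, this gives a classification of all $B$-root subgroups on $X$ (Theorem~\ref{thm_main}). The regularity test is a finite system of linear equations that depends on the Lie algebra of a generic stabilizer.

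In the following two situations the answer is purely combinatorial. First, for any spherical $X$ and any $G$-stable prime divisor $D\subset X$, Theorem~\ref{thm_tor} gives the weights of the $B$-root subgroups that move $D$. In particular, it decides whether such a subgroup exists. Second, for any horospherical $X$, Theorem~\ref{thm_hor} gives a basis of the space of vector fields of $B$-root subgroups of each weight. This closes the gap between the necessary and the sufficient conditions in \cite{AZ2} and removes the restrictions imposed there on the fan and on $G$. For the other $B$-root subgroups on nonhorospherical varieties, we do not translate the linear equations into combinatorics.

Our method is closest to that of Pezzini \cite{Pez}. He considers a connected linear algebraic group with Levi subgroup $G$, detects the orbit closures stable under this group by its cone of invariant valuations, and classifies its spherical embeddings. Proposition~\ref{prop_tan} is the analogue of his stability criterion for a single vector field. In our setting, $G$ and a root subgroup need not lie in any algebraic group.

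The plan is as follows. Known facts are gathered in \S\,\ref{sec_prelim}. The integrability criterion is proved in \S\,\ref{sec_int} and the classification in \S\,\ref{sec_gen}. Subgroups moving a $G$-stable divisor are the subject of \S\,\ref{sec_tor}, and horospherical varieties are treated in \S\,\ref{sec_hor}, which is independent of \S\,\ref{sec_tor}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Vector fields and group actions}

Varieties are irreducible and separated. A vector field $\xi$ on $X$ is regarded as a derivation of $\KK(X)$ preserving all local rings of $X$. On a normal variety, vector fields extend across closed subsets of codimension $\ge2$. We call $\xi$ \emph{integrable on $X$} if it comes from a $\GG_a$-action on $X$. Thus the $B$-root subgroups correspond to the nonzero $B$-semiinvariant integrable vector fields up to scalars.

We say that $\xi$ is \emph{tangent} to a subvariety $Y$ if it preserves the maximal ideal of $\cO_{X,Y}$ or, equivalently, the ideal sheaf of $\overline Y$. For integrable $\xi$ this means that $\overline Y$ is $\GG_a$-stable. If $X$ is normal and $D\subset X$ is a prime divisor with uniformizer $t$, then the Leibniz rule gives
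\begin{equation}\label{eq_log}
\xi(f)/f\in \ord_D(f)\,\xi(t)/t+\cO_{X,D}\qquad\text{for all } f\in\KK(X)^\times .
\end{equation}

The following result is due to Luna and Vust \cite[\S\,1]{LV}; see also \cite[\S\,12]{Tim}.

\begin{proposition}\label{prop_LV}
Let a connected linear algebraic group $F$ act on a variety birational to $X$. If the vector fields of $\Lie F$ are regular on $X$, then $X$ is an open subset of an $F$-variety $F\cdot X$ that induces the given action on $\KK(X)$ and is covered by the translates of $X$.
\end{proposition}

\subsection{Spherical varieties and colored fans}

Fix a maximal torus $T\subset B$. Let $\mathfrak X(T)$ be its character group, $\Pi$ the set of simple roots, and $\Lambda^+$ the set of dominant weights. Choose root vectors $e_\alpha\in\mathfrak g$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$.

From now on $X$ is a spherical $G$-variety with open $G$-orbit $O$. Our notation follows \cite{AZ2}. The lattice of weights of $B$-semiinvariant rational functions is $M$, and these functions $f_\lambda$ are normalized by $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$. We put $N=\Hom(M,\ZZ)$, $N_\QQ=N\otimes\QQ$, and $N_\KK=N\otimes\KK$. The sets of $B$-stable and $G$-stable prime divisors are $\cD^B$ and $\cD^G$, the set of colors is $\cD=\cD^B\setminus\cD^G$, and $\vk\colon\cD^B\to N$ is defined by $\pr{\vk(D)}\lambda=\ord_D f_\lambda$. Unless a color $D$ is of type $(T)$, the element $\vk(D)$ is a positive multiple of the restriction of a simple coroot. If $D$ is of type $(T)$ or $G$-stable, then $\vk(D)\ne0$.

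The $G$-invariant $\QQ$-valued valuations of $\KK(O)$ form the cone
\[
\cV=\{v\in N_\QQ\mid \pr v\sigma\le0\text{ for all }\sigma\in\Sigma\},
\]
where $\Sigma\subset M$ is the set of spherical roots. Each spherical root is a nonnegative combination of simple roots.

We use the Luna--Vust theory as presented in \cite[\S\S\,2--4, 6]{Kn91}. All colored cones are strictly convex, their faces are colored faces, and $\cC^\circ$ is the relative interior of $\cC$. The colored fan $\fF(X)$ contains one colored cone $(\cC,\cF)$ for each $G$-orbit $Y$. Here $\cC$ is generated by the $\vk(D)$ with $D\in\cD^B$, $D\supset Y$, and $\cF$ is the set of colors containing $Y$. The faces of $(\cC,\cF)$ correspond to the orbits whose closures contain $Y$. A valuation $v\in\cV$ has center $\overline Y$ if and only if $v\in\cC^\circ$. The orbit $Y$ has codimension one if and only if $(\cC,\cF)$ is an \emph{uncolored ray}, that is, $\dim\cC=1$ and $\cF=\varnothing$. An embedding is \emph{toroidal} if no color contains a $G$-orbit.

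\begin{proposition}[{\cite[\S\,5]{BP}, \cite[Thm.~6.1]{Kn91}}]\label{prop_aut}
The identity component of the group of $G$-automorphisms of $O$ is a torus. It acts on $X$ and preserves each $G$-orbit. Its Lie algebra is the space of $G$-invariant vector fields on $O$. Such a field $\theta$ satisfies $\theta(f_\lambda)=\pr\nu\lambda f_\lambda$ for some $\nu\in N_\KK$, and $\theta\mapsto\nu$ is an isomorphism onto the annihilator of $\Sigma$.
\end{proposition}

\subsection{Local structure}

Let $O_\cD$ be the open $B$-orbit and let $P=LP_u$ be its stabilizer, with Levi subgroup $L\supset T$ and unipotent radical $P_u$.

\begin{theorem}[{\cite{BLV}, \cite[\S\,3]{BP}, \cite[\S\,2]{Kn94a}}]\label{thm_lst}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $X'\subset X$ be the complement of a $B$-stable effective Cartier divisor and let $Q=KQ_u$ be its stabilizer, with Levi subgroup $K\supset T$. The action map gives an isomorphism $Q_u\times Z'\simeq X'$ for a closed $K$-stable subvariety $Z'$, which is $K$-spherical with weight lattice $M$. If $Q=P$, then $[L,L]$ acts trivially on $Z'$, so $Z'$ is toric.
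\item There is a point $x_0\in O_\cD$ fixed by $[L,L]$ with the following property. In every toroidal embedding of $O$, the complement of the colors is $P_u\times Z$, where $Z$ is the closure of $Tx_0$ in this complement. The toric variety $Z$ has the same fan as the embedding.
\end{enumerate}
\end{theorem}

We fix such a point $x_0$ and write $\mathfrak s$ for the Lie algebra of its stabilizer. Then $T_{x_0}X=\mathfrak g/\mathfrak s$ and $\mathfrak g=\mathfrak b+\mathfrak s$.

\section{Integrability of vector fields on spherical varieties}\label{sec_int}

\subsection{Tangency to orbits}

For a derivation $\xi$ of $\KK(O)$, let $\cV_\xi$ be the set of $v\in\cV$ such that $\xi$ preserves both the valuation ring of $v$ and its maximal ideal. Note that $0\in\cV_\xi$.

\begin{proposition}\label{prop_tan}
Let $\xi$ be a vector field on $X$ and let $Y\subset X$ be a $G$-orbit with colored cone $(\cC,\cF)$. Then $\xi$ is tangent to $Y$ if and only if $\cC^\circ\cap\cV_\xi\ne\varnothing$.
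\end{proposition}

\begin{proof}
We may assume $Y\ne O$. If $v\in\cC^\circ\cap\cV_\xi$, then the maximal ideal of $\cO_{X,Y}$ is $\{f\in\cO_{X,Y}\mid v(f)>0\}$, and $\xi$ preserves it.

Conversely, suppose $\xi$ is tangent to $Y$. Let $\widetilde X$ be the normalization of the blowup of $X$ along $\overline Y$. The preimage of $\overline Y$ in $\widetilde X$ is a divisor. Choose a component $E$ of it that dominates $\overline Y$. Since $G$ is connected, $E$ is $G$-stable, so $v=\ord_E$ lies in $\cC^\circ\cap\cV$.

The image of $E$ in the blowup meets a chart $\Spec A[I/g]$, where $\Spec A\subset X$ is open, $I\subset A$ is the ideal of $\overline Y$, and $g\in I$. As $\xi(I)\subset I$, we have $\xi(g)/g\in A[I/g]$ and
\[
\xi(h/g)=\xi(h)/g-(h/g)\,\xi(g)/g\in A[I/g]\qquad\text{for all }h\in I.
\]
So $\xi$ preserves $A[I/g]$. In characteristic zero, a derivation of a Noetherian domain preserves its integral closure \cite{Sei}. Hence $\xi$ is regular along $E$. Finally, $v(g)>0$ and $v(\xi(g)/g)\ge0$, so \eqref{eq_log} shows that $\xi$ is tangent to $E$. Thus $v\in\cV_\xi$.
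\end{proof}

\subsection{Missing cones and the criterion}

\begin{definition}
A colored cone is a \emph{missing cone} of $X$ if it does not belong to $\fF(X)$, all its proper faces belong to $\fF(X)$, and it is not an uncolored ray.
\end{definition}

A missing cone is allowed to overlap cones of $\fF(X)$. Let $X_1$ be the simple embedding of $O$ given by a missing cone $(\cC,\cF)$, and let $Y$ be its closed orbit. Then $Y$ has codimension $\ge2$ and $X_1\setminus Y$ is an open subset of $X$. In particular, every vector field on $X$ is regular on $X_1$. Moreover, $\cC$ is generated by $\vk(\cF)$ and a subset of $\vk(\cD^G)$, so there are only finitely many missing cones.

\begin{theorem}\label{thm_int}
Let $\xi$ be a vector field on $X$ that is integrable on a nonempty open subset $X'\subset X$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\xi$ is integrable on $X$.
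\item $\cC^\circ\cap\cV_\xi\ne\varnothing$ for every missing cone $(\cC,\cF)$ of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H=\GG_a$ act on $X'$ with vector field $\xi$.

(1)$\Rightarrow$(2) Take a missing cone and let $X_1$ and $Y$ be as above. By Proposition~\ref{prop_tan}, we must show that $\xi$ is tangent to $Y$. Assume it is not. Then the closure $\overline Y$ of $Y$ in the variety $H\cdot X_1$ of Proposition~\ref{prop_LV} is not $H$-stable. Each of the conditions $hy\in X_1$ and $hy\notin\overline Y$ defines a nonempty open subset of the irreducible variety $H\times Y$. Hence there are $h\in H$ and $y\in Y$ with $hy\in X_1\setminus Y\subset X$.

Since $H$ also acts on $X$, we can apply $h^{-1}$ to the point $hy$ within $X$ and get a point $x\in X$. Both actions of $H$ induce the same action on $\KK(O)$, so $\cO_{X_1,y}=\cO_{X,x}$. Thus the birational map $X_1\dashrightarrow X$ is a local isomorphism at $y$. By $G$-equivariance it is a local isomorphism everywhere, hence an open embedding. This gives $(\cC,\cF)\in\fF(X)$, a contradiction.

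(2)$\Rightarrow$(1) Assume that $\xi$ is not integrable on $X$. Then the normal variety $\widehat X=H\cdot X$ is larger than $X$, and every nonempty $H$-stable subset of $\widehat X$ meets $X$. A prime divisor of $\widehat X$ disjoint from $X$ would be a component of the $H$-stable closed set $\widehat X\setminus X'$, and so would be $H$-stable. Therefore $\widehat X\setminus X$ has codimension $\ge2$.

It follows that the vector fields of $\mathfrak g$ are regular on $\widehat X$. Applying Proposition~\ref{prop_LV} again, we obtain a spherical $G$-variety
\[
X^+=G\cdot\widehat X\supsetneq X.
\]
Every irreducible component of $X^+\setminus X$ is the closure of a $G$-orbit $Y$. This orbit meets $\widehat X$, so it has codimension $\ge2$. In particular, $\xi$ is regular on $X^+$. Fix such an orbit $Y$. All other orbits whose closures contain $Y$ lie in $X$, so the colored cone $(\cC,\cF)$ of $Y$ is a missing cone of $X$. The closed subvariety $\overline Y\cap\widehat X$ of $\widehat X$ is disjoint from $X$, hence not $H$-stable. So $\xi$ is not tangent to $Y$, and Proposition~\ref{prop_tan} gives $\cC^\circ\cap\cV_\xi=\varnothing$.
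\end{proof}

\begin{corollary}
Let $\xi$ be as in Theorem~\textup{\ref{thm_int}}. Let $\fF_\xi$ be the set of colored cones with the following property: each face that is an uncolored ray, or whose relative interior meets $\cV_\xi$, belongs to $\fF(X)$. Then $\fF_\xi$ is the colored fan of the smallest embedding of $O$ that contains $X$ and on which $\xi$ is integrable.
\end{corollary}

\begin{proof}
The step $X\mapsto X^+$ adds no divisors, and only finitely many embeddings of $O$ have the same $G$-stable prime divisors as $X$. Repeating this step, we reach an embedding containing $X$ on which $\xi$ is integrable.

Let $X_2$ be any such embedding. The set $\fF_\xi$ contains $\fF(X)$ and is closed under taking faces. A minimal element of $\fF_\xi\setminus\fF(X_2)$ would not lie in $\fF(X)$. It would therefore be a missing cone of $X_2$ whose relative interior avoids $\cV_\xi$, contrary to Theorem~\ref{thm_int}. So $\fF_\xi\subset\fF(X_2)$, and $\fF_\xi$ is a colored fan. By the definition of $\fF_\xi$, the corresponding embedding satisfies condition (2) of Theorem~\ref{thm_int}.
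\end{proof}

\section{\texorpdfstring{$B$}{B}-root subgroups in the general case}\label{sec_gen}

\subsection{Semiinvariant vector fields}

Let $\Delta_u$ be the set of roots of $\mathfrak p_u=\Lie P_u$ and let $\Omega\subset\Delta_u$ be the set of highest weights of the $L$-module $\mathfrak p_u$. We use the following vector fields on $O_\cD\simeq P_u\times Tx_0$. For $\alpha\in\Omega$, let $\varepsilon_\alpha$ be the left-invariant field on $P_u$ with value $e_\alpha$ at the identity. For $\nu\in N_\KK$, let $\partial_\nu$ be the field on $Tx_0$ with $\partial_\nu(f_\lambda)=\pr\nu\lambda f_\lambda$.

A $B$-semiinvariant field of given weight is determined by its value at $x_0$, which must be semiinvariant under the stabilizer of $x_0$ in $B$. As in \cite[\S\,4.4]{AZ2}, it follows that the $B$-semiinvariant fields of weight $\mu$ on $O_\cD$ are exactly the fields
\begin{equation}\label{eq_xi}
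\xi=\sum_{\alpha\in\Omega\cap(\mu+M)}c_\alpha f_{\mu-\alpha}\varepsilon_\alpha+f_\mu\partial_\nu\qquad(c_\alpha\in\KK,\ \nu\in N_\KK).
\end{equation}
If $\mu\notin M$, the last term is absent and we put $\nu=0$. Let $\Deg\xi\subset M$ consist of the weights $\mu-\alpha$ with $c_\alpha\ne0$, together with $\mu$ if $\nu\ne0$.

\begin{lemma}\label{lem_val}
Let $\xi$ be given by \eqref{eq_xi}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $D\in\cD^G$ and $\rho=\vk(D)$. Then $\xi$ is regular along $D$ if and only if $\pr\rho{\mu-\alpha}\ge0$ whenever $c_\alpha\ne0$, and one of the following holds: $\nu=0$; $\pr\rho\mu\ge0$; $\pr\rho\mu=-1$ and $\nu\in\KK^\times\rho$.
\item $\cV_\xi=\{v\in\cV\mid\pr v\tau\ge0\text{ for all }\tau\in\Deg\xi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\in\cV\cap N$ be primitive. By Theorem~\ref{thm_lst}(b), the embedding given by the uncolored ray through $\rho$ has the chart $P_u\times Z$ with $\KK[Z]=\bigoplus_{\pr\rho\lambda\ge0}\KK f_\lambda$. The ideal of its boundary divisor is generated by the $f_\lambda$ with $\pr\rho\lambda>0$.

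The fields $\varepsilon_\alpha$ are linearly independent at every point. So the $P_u$-component of $\xi$ is regular if and only if its coefficients lie in $\KK[Z]$, and it is then tangent to the boundary. The $Z$-component sends $f_\lambda$ to $\pr\nu\lambda f_{\lambda+\mu}$. It preserves $\KK[Z]$ exactly in the three listed cases, and it also preserves the ideal of the boundary exactly in the first two. Both assertions follow.
\end{proof}

\subsection{Regularity along colors}

For each $\beta\in\Pi$ choose $y_\beta\in\mathfrak s\cap(e_{-\beta}+\mathfrak b)$. Given $\mu\in\Lambda^+$, put $n=\pr{\beta^\vee}\mu$. Let $q_{\beta,\mu}$ be the monic characteristic polynomial of $y_\beta$ on the $(n+1)$-dimensional simple module with highest weight $\mu$ over $\mathfrak p_\beta=\mathfrak b\oplus\KK e_{-\beta}$. Explicitly, if $y_\beta\equiv e_{-\beta}+h+ce_\beta$ modulo the other positive root spaces, with $h\in\mathfrak t$, then
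\[
q_{\beta,\mu}(z)=\prod_{j=0}^n\Bigl(z-\mu(h)+\tfrac n2\beta(h)-(\tfrac n2-j)\delta\Bigr),\qquad\delta^2=\beta(h)^2+4c.
\]
The next test adapts the classical argument behind the multiplicity formulas of \cite{PRV} and \cite{Kos}.

\begin{proposition}\label{prop_col}
A nonzero field \eqref{eq_xi} is regular on $O$ if and only if $\mu\in\Lambda^+$ and $q_{\beta,\mu}(\ad y_\beta)\,\xi(x_0)=0$ in $\mathfrak g/\mathfrak s$ for all $\beta\in\Pi$.
\end{proposition}

\begin{proof}
The algebra $\mathfrak g$ acts on the vector fields on $O_\cD$ by Lie derivatives. If $\xi$ is regular on $O$, it is a highest weight vector of a rational $G$-module. Hence
\begin{equation}\label{eq_fin}
\mu\in\Lambda^+\quad\text{and}\quad e_{-\beta}^{\pr{\beta^\vee}\mu+1}\xi=0\ \text{ for all }\beta\in\Pi.
\end{equation}
Conversely, suppose $\xi$ has a pole of order $k>0$ along a color $D$. Write $\xi=t^{-k}\xi'$ with $t$ a uniformizer of $D$. Since $D$ is not $G$-stable, the vector field $\theta$ of some $e_{-\beta}$ with $\beta\in\Pi$ is not tangent to $D$. Then $[\theta,\xi]=-kt^{-k-1}\theta(t)\xi'+t^{-k}[\theta,\xi']$ has a pole of order exactly $k+1$. By induction, no power of $e_{-\beta}$ kills $\xi$. Thus regularity on $O$ is equivalent to \eqref{eq_fin}.

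Now fix $\beta$ and suppose $n=\pr{\beta^\vee}\mu\ge0$. The $\mathfrak p_\beta$-module induced from the character $\mu$ of $\mathfrak b$ has the basis $m_j=e_{-\beta}^jm_0$, $j\ge0$. The vector $m_{n+1}$ is a $\mathfrak b$-eigenvector, the $m_j$ with $j>n$ span a submodule, and the quotient is the simple module above. By the Cayley--Hamilton theorem, $q_{\beta,\mu}(y_\beta)m_0$ lies in this submodule. It also lies in $m_{n+1}+\sum_{j\le n}\KK m_j$, so it equals $m_{n+1}$.

Therefore $e_{-\beta}^{n+1}\xi=q_{\beta,\mu}(y_\beta)\xi$. This field is $B$-semiinvariant, so it is zero if and only if it vanishes at $x_0$. Since $y_\beta\in\mathfrak s$, its value at $x_0$ is $q_{\beta,\mu}(\ad y_\beta)\xi(x_0)$.
\end{proof}

\subsection{The classification}

Recall that a $B$-root subgroup is \emph{vertical} if it preserves $O_\cD$ and \emph{horizontal} otherwise. A horizontal subgroup moves exactly one divisor in $\cD^B$ \cite[Prop.~2.6]{AA}, and this divisor is $G$-stable or a color of type $(T)$ \cite[Prop.~1]{AZ1}.

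\begin{theorem}\label{thm_main}
Let $X$ be any spherical $G$-variety and let $\mu\in\mathfrak X(T)$. The vector fields of the $B$-root subgroups of weight $\mu$ on $X$ are exactly the nonzero fields \eqref{eq_xi} that satisfy the following conditions.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\pr{\vk(D)}{\mu-\alpha}\ge0$ whenever $D\in\cD^G$ and $c_\alpha\ne0$.
\item If $\nu\ne0$, there is $D_\mu\in\cD^B$ such that $\nu\in\KK^\times\vk(D_\mu)$, $\pr{\vk(D_\mu)}\mu=-1$, and $\pr{\vk(D)}\mu\ge0$ for all $D\in\cD^B\setminus\{D_\mu\}$.
\item $\mu\in\Lambda^+$ and $q_{\beta,\mu}(\ad y_\beta)\,\xi(x_0)=0$ for all $\beta\in\Pi$.
\item For every missing cone $(\cC,\cF)$ of $X$ there is $v\in\cC^\circ\cap\cV$ with $\pr v\tau\ge0$ for all $\tau\in\Deg\xi$.
\end{enumerate}
The subgroup is vertical if $\nu=0$ and moves $D_\mu$ otherwise. Together with zero, these fields form a vector space.
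\end{theorem}

\begin{proof}
Let $\xi$ be the field of a $B$-root subgroup $H$. Conditions (R1) and (R3) follow from Lemma~\ref{lem_val}(a) and Proposition~\ref{prop_col}. Condition (R4) follows from Theorem~\ref{thm_int} and Lemma~\ref{lem_val}(b).

Suppose $\nu\ne0$. Then $H$ does not fix all the invertible functions $f_\lambda$ on $O_\cD$, so it is horizontal. Let $D_\mu$ be the divisor it moves; then $\vk(D_\mu)\ne0$. Apply \eqref{eq_log} to $\xi(f_\lambda)/f_\lambda=\pr\nu\lambda f_\mu$. For $D\ne D_\mu$ the field $\xi$ is tangent to $D$, so $f_\mu$ has no pole along $D$. Along $D_\mu$ the function $\xi(t)/t$ has a simple pole. Hence so does $f_\mu$, and $\nu$ is proportional to $\vk(D_\mu)$. This proves (R2).

Conversely, assume (R1)--(R3). By Lemma~\ref{lem_val}(a) and Proposition~\ref{prop_col}, $\xi$ is regular along all prime divisors, hence on $X$. We claim that $\xi$ is integrable on an open subset $X'$. If $\nu=0$, put $X'=O_\cD$. Otherwise, let $X'$ be the smooth locus of $X$ with all divisors of $\cD^B\setminus\{D_\mu\}$ removed. If $D_\mu$ is a color, it is of type $(T)$, because $\vk(D_\mu)$ is negative on the dominant weight $\mu$. So in every case the stabilizer of $X'$ is $P$ \cite[Prop.~2]{AZ1}. By Theorem~\ref{thm_lst}(a), $X'\simeq P_u\times Z'$, where $Z'$ is toric with at most one invariant prime divisor and is therefore affine.

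With respect to this decomposition, $\xi$ again has the form \eqref{eq_xi}, with the same $\nu$ and with coefficients of the $\varepsilon_\alpha$ in $\KK[Z']$. By (R2), $f_\mu\partial_\nu$ is locally nilpotent on $\KK[Z']$. The $\varepsilon_\alpha$ strictly lower the degree in the nonnegative grading of $\KK[P_u]$ given by heights of roots. Induction on this degree shows that $\xi$ is locally nilpotent on $\KK[X']$; compare \cite[Thm.~4.6]{AZ2}. This proves the claim.

If (R4) also holds, then $\xi$ is integrable on $X$ by Theorem~\ref{thm_int}. The resulting subgroup preserves $X'$, so it is vertical when $\nu=0$.

For fixed $\mu$, conditions (R1)--(R3) are linear in $\xi$. When they hold, (R4) says by Proposition~\ref{prop_tan} that $\xi$ is tangent to the closed orbit of the simple embedding of each missing cone. This condition is linear too.
\end{proof}

\subsection{The missing cones that matter}

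We now show that (R4) can fail only for cones that are pyramids of lattice height one, as in the toric case. The height is measured by a Weyl group conjugate of $\mu$. For $\cF\subset\cD$, let $Q=KQ_u$ be the stabilizer of the union of the colors outside $\cF$, with Levi subgroup $K\supset T$. Let $w_\cF$ be the longest element of the Weyl group of $K$.

\begin{proposition}
Let $\xi$ be a $B$-semiinvariant vector field of weight $\mu$ on an embedding $X_1$ of $O$. Suppose $\xi$ is not tangent to a $G$-orbit $Y\subset X_1$ with colored cone $(\cC,\cF)$. Then $w_\cF\mu\in M$. Moreover, $\pr{\vk(D)}{w_\cF\mu}$ equals $-1$ for exactly one $B$-stable prime divisor $D\supset Y$ and equals $0$ for all the others containing $Y$.
\end{proposition}

\begin{proof}
By \cite[Thm.~15.17]{Tim}, the complement of the $B$-stable prime divisors not containing $Y$ is $Q_u\times Z$, where $Z$ is an affine spherical $K$-variety and $[K,K]$ acts trivially on $Y\cap Z$. Let $I$ be the ideal of $Y\cap Z$ in $A=\KK[Z]$. Then $A/I$ is spanned by the $K$-semiinvariant units $f_\chi\in A$, $\chi\in M\cap\cC^\perp$.

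Being $Q_u$-invariant, $\xi$ preserves $A$, and by hypothesis $\xi(I)\not\subset I$. It generates a simple $K$-module $V$ of derivations of $A$ with highest weight $\mu$. For some simple submodule $A_\lambda\subset I$ with highest weight vector $f_\lambda$, the map $V\otimes A_\lambda\to A/I$ is nonzero. Its image is $\KK f_\chi$ with $\chi=\lambda+w_\cF\mu$. Multiplying $A_\lambda$ by $f_{-\chi}$, we may assume $\lambda=-w_\cF\mu$. A lowest weight vector $\eta\in V$ then satisfies $\eta(f_\lambda)\in\KK^\times+I$.

Take $y\in Y\cap Z$. Since $f_\lambda(y)=0$ and $\eta(f_\lambda)$ is a unit at $y$, Zariski's lemma \cite[Lemma~4]{Zar} shows that the completion of $\cO_{Z,y}$ is a power series ring in $f_\lambda$ over a subring. This completion is a domain because $Z$ is normal. So $f_\lambda$ is a prime element of $\cO_{Z,y}$, which gives the assertion.
\end{proof}

\section{\texorpdfstring{$B$}{B}-root subgroups moving a \texorpdfstring{$G$}{G}-stable divisor}\label{sec_tor}

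\subsection{Description of the weights}

For $\mu\in\mathfrak X(T)$, let $\Sigma_\mu$ be the set of spherical roots that are combinations of simple roots $\beta$ with $\pr{\beta^\vee}\mu=0$.

\begin{theorem}\label{thm_tor}
Let $X$ be any spherical $G$-variety, $D_0\in\cD^G$, and $\rho=\vk(D_0)$. There is a $B$-root subgroup of weight $\mu$ on $X$ that moves $D_0$ if and only if $\mu\in M$ and the following conditions hold.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $\pr\rho\mu=-1$.
\item $\pr{\vk(D)}\mu\ge0$ for all $D\in\cD^B\setminus\{D_0\}$.
\item For every missing cone $(\cC,\cF)$ of $X$ there is $v\in\cC^\circ\cap\cV$ with $\pr v\mu\ge0$.
\item $\pr\rho\sigma=0$ for all $\sigma\in\Sigma_\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $G=\mathrm{GL}_2\times\mathrm{GL}_2$ act on $2\times2$ matrices. Let $\lambda_1$ and $\lambda_2$ be the weights of the $B$-semiinvariant entry and of the determinant. Then $\Sigma=\{2\lambda_1-\lambda_2\}$. For $D_0=\{\det=0\}$, conditions (D1) and (D2) give $\mu=k\lambda_1-\lambda_2$ with $k\ge0$, and (D4) excludes $k=0$. If the zero matrix is removed, its colored cone becomes missing, and (D3) excludes $k=1$ as well. The weight with $k=1$ still satisfies Demazure's third condition in its toric form. So that form does not carry over to spherical varieties.
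\end{remark}

\subsection{Two lemmas}

Suppose $\mu\in M$ satisfies (D1) and (D2). Choose a smooth projective toroidal embedding $W$ of $O$ whose fan contains the ray through $\rho$. Let $W_0,\dots,W_k$ be its $G$-stable prime divisors, with $\vk(W_0)=\rho$. The elements $\vk(W_i)$ generate $\cV$. By Theorem~\ref{thm_lst}(b), $\partial W=\sum W_i$ has simple normal crossings, and the sheaf $\cT$ of vector fields tangent to all $W_i$ is locally free and generated by $\mathfrak g$.

Consider the $G$-linearized sheaf $\cL=\cO_W\bigl(-\sum_i\pr{\vk(W_i)}\mu W_i\bigr)$. As a section of $\cL$, the function $f_\mu$ has the effective divisor $\sum_{D\in\cD}\pr{\vk(D)}\mu D$, which contains no $G$-orbit. So the $G$-module $V$ generated by $f_\mu$ defines a morphism $\varphi\colon W\to\PP=\PP(V^*)$ with $\varphi^*\cO(1)=\cL$.

Let $W_\mu\subset W$ be the nonvanishing locus of the section $f_\mu$. Its stabilizer $Q=KQ_u$ is the stabilizer of the line $\KK f_\mu$, so the simple roots of $K$ are those orthogonal to $\mu$. Theorem~\ref{thm_lst}(a) gives $W_\mu\simeq Q_u\times Z_\mu$. The first lemma is an instance of localization at simple roots (compare \cite{Kn14,Ga}); we include the argument.

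\begin{lemma}\label{lem_loc}
The spherical roots of the $K$-variety $Z_\mu$ generate the cone $\QQ_{\ge0}\Sigma_\mu$.
\end{lemma}

\begin{proof}
Let $R$ be the section ring of an ample $G$-linearized line bundle on $W$. Then $R$ and $R^{Q_u}$ are the algebras of affine spherical varieties for $G\times\KK^\times$ and $K\times\KK^\times$. These are birational to cones over $W$ and $Z_\mu$, and so have the same spherical roots as $W$ and $Z_\mu$, respectively. For an affine spherical variety, the cone spanned by the spherical roots is generated by the \emph{tails}. These are the weights $\lambda+\lambda'-\lambda''$ for which the simple submodules satisfy $R_{\lambda''}\subset R_\lambda R_{\lambda'}$; see \cite[Lemma~5.1]{Kn91} and \cite[\S\,6]{Kn96}.

Let $\gamma$ be a dominant cocharacter with centralizer $K$. Then $R_\lambda^{Q_u}$ is the top $\gamma$-weight space of $R_\lambda$. So $R_\lambda^{Q_u}R_{\lambda'}^{Q_u}$ is the part of $R_\lambda R_{\lambda'}$ of $\gamma$-weight $\pr\gamma{\lambda+\lambda'}$. Hence the tails of $R^{Q_u}$ are the tails of $R$ killed by $\gamma$. They generate the face $\QQ_{\ge0}\Sigma_\mu$ of $\QQ_{\ge0}\Sigma$.
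\end{proof}

For the second lemma we need the logarithmic form of Koll\'ar's vanishing theorem, due to Ambro and Fujino. It holds over $\KK$ by the Lefschetz principle.

\begin{theorem}[{\cite[Thm.~6.3(ii)]{Fuj}}]\label{thm_van}
Let $\psi\colon Y_1\to Y_2$ and $\pi\colon Y_2\to Y_3$ be projective morphisms with $Y_1$ smooth. Let $\Theta$ be a reduced simple normal crossing divisor on $Y_1$ and let $\mathcal A$ be a $\pi$-ample line bundle. Then $R^i\pi_*(\psi_*\omega_{Y_1}(\Theta)\otimes\mathcal A)=0$ for $i>0$.
\end{theorem}

The idea of applying Koll\'ar's theorem to the logarithmic moment map is Knop's \cite[\S\,4]{Kn94b}.

\begin{lemma}\label{lem_van}
$H^1\bigl(\PP,\varphi_*(\cT(-W_0))\otimes\cO(1)\bigr)=0$.
\end{lemma}

\begin{proof}
Let $p\colon\widetilde W\to W$ be the total space of the bundle dual to $\cT$, so that $p_*\cO_{\widetilde W}=\bigoplus_{m\ge0}S^m\cT$. Since $\mathfrak g$ generates $\cT$, the variety $\widetilde W$ is closed in $W\times\mathfrak g^*$. Hence $\varphi\times\mathrm{id}$ restricts to a projective morphism $\psi\colon\widetilde W\to\PP\times\mathfrak g^*$. We have
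\[
\omega_{\widetilde W}\simeq p^*(\omega_W\otimes\det\cT)\simeq p^*\cO_W(-\partial W).
\]
So $\Theta=p^*(\partial W-W_0)$ satisfies $\omega_{\widetilde W}(\Theta)\simeq p^*\cO_W(-W_0)$. Apply Theorem~\ref{thm_van} with $\pi$ the projection to the affine space $\mathfrak g^*$. It gives
\[
H^1\bigl(\PP\times\mathfrak g^*,\psi_*p^*\cO_W(-W_0)\otimes\cO(1)\bigr)=0.
\]
The projection to $\PP$ is affine, so this group equals $\bigoplus_mH^1\bigl(\PP,\varphi_*((S^m\cT)(-W_0))\otimes\cO(1)\bigr)$. Take $m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_tor}}

Suppose $\xi$ is the field of a $B$-root subgroup of weight $\mu$ moving $D_0$. By Theorem~\ref{thm_main}, we have $\nu\in\KK^\times\rho$ and $\mu\in\Deg\xi$, and (D1)--(D3) hold. Both $\xi$ and $f_\mu$ are highest weight vectors of weight $\mu$, so $f_\mu^{-1}\xi$ is $Q$-invariant. It restricts to a $K$-invariant derivation of $\KK(O)^{Q_u}=\KK(Z_\mu)$ that sends $f_\lambda$ to $\pr\nu\lambda f_\lambda$. Proposition~\ref{prop_aut} for $Z_\mu$ and Lemma~\ref{lem_loc} give (D4).

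Conversely, assume (D1)--(D4). Let $\cT'\subset\cT$ be the subsheaf of fields that vanish on $W_0$ as ordinary vector fields. For a section $\eta$ of $\cT'$ put $r(\eta)=(\eta(t)/t)|_{W_0}$, where $t$ is a local equation of $W_0$. This does not depend on $t$, and in local coordinates one sees that the $G$-equivariant sequence
\[
0\to\cT(-W_0)\to\cT'\xrightarrow{\,r\,}\cO_{W_0}\to0
\]
is exact.

We first lift the section $1$ of $\cO_{W_0}$ locally over $\PP$. By (D4), Lemma~\ref{lem_loc}, and Proposition~\ref{prop_aut}, there is a $K$-invariant field $\theta$ on $Z_\mu$ with $\theta(f_\lambda)=\pr\rho\lambda f_\lambda$. It is tangent to every $W_i\cap Z_\mu$. The spherical $K$-variety $W_0\cap Z_\mu$ has weight lattice $M\cap\rho^\perp$, so $\theta$ restricts to zero on it, again by Proposition~\ref{prop_aut}. Extend $\theta$ trivially to $W_\mu\simeq Q_u\times Z_\mu$. We get a section of $\cT'$ over $W_\mu$. Taking $t=f_\lambda$ with $\pr\rho\lambda=1$ shows that $r(\theta)=1$.

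The translates $gW_\mu$ with $g\in G$ are the preimages of open sets covering $\PP$, and $r(g\theta)=1$ on each of them. Thus $1$ is a global section of the image $\mathcal I$ of $\varphi_*r$, and $f_\mu|_{W_0}$ is a global section of $\mathcal I\otimes\cO(1)$. By Lemma~\ref{lem_van}, it lifts to some $\xi\in H^0(W,\cT'\otimes\cL)$. Since $G$ is reductive and $r$ is equivariant, we may choose $\xi$ to be $B$-semiinvariant of weight $\mu$.

This $\xi$ is a regular vector field on $O$, so it satisfies (R3). Write it in the form \eqref{eq_xi}. Away from the colors, the field
\[
\eta=f_\mu^{-1}\xi=\sum c_\alpha f_{-\alpha}\varepsilon_\alpha+\partial_\nu
\]
is a section of $\cT'$ with $r(\eta)=1$. Restricting $\eta(f_\lambda)/f_\lambda$ to $W_0$, we find $\nu=\rho$. Together with (D1) and (D2), this gives (R2).

Let $c_\alpha\ne0$. Since $\eta$ vanishes on $W_0$, we have $\pr\rho\alpha\le-1$, that is, $\pr\rho{\mu-\alpha}\ge0$. Since $\eta$ is regular along each $W_i$, we have $\pr{\vk(W_i)}\alpha\le0$ for all $i$. Therefore
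\[
\pr v{\mu-\alpha}\ge\pr v\mu\qquad\text{for all }v\in\cV.
\]
Now (D2) gives (R1), and (D3) gives (R4). By Theorem~\ref{thm_main}, $\xi$ is the field of a $B$-root subgroup on $X$ that moves $D_0$. \qed

\section{The horospherical case}\label{sec_hor}

Let $X$ be horospherical, that is, a point of $O$ is fixed by a maximal unipotent subgroup of $G$. We use the following standard facts; see \cite[\S\,3.5]{AZ2} and \cite[\S\,28]{Tim}. We have $\cV=N_\QQ$. Let $\Pi_L$ be the set of simple roots of $L$. The colors are $D_\beta$ with $\beta\in\Pi\setminus\Pi_L$, and $\vk(D_\beta)=\beta^\vee|_M$. The point $x_0$ can be chosen so that its stabilizer is normalized by $T$, and $\mathfrak s$ is spanned by the root vectors $e_\gamma$ with $\gamma\notin\Delta_u$ and the annihilator of $M$ in $\mathfrak t$.

\subsection{Demazure roots of a colored fan}

The following definition allows the distinguished divisor of a Demazure root to be a color.

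\begin{definition}
An element $\tau\in M$ is a \emph{Demazure root} of $X$ if the following conditions hold.
\begin{enumerate}[label=\textup{(DR\arabic*)}]
\item $\pr{\vk(D_\tau)}\tau=-1$ for some $D_\tau\in\cD^B$.
\item $\pr{\vk(D)}\tau\ge0$ for all $D\in\cD^B\setminus\{D_\tau\}$.
\item For each $(\cK,\cF)\in\fF(X)$ with $\pr\cK\tau=0$, its \emph{extension}
\[
\bigl(\cK+\QQ_{\ge0}\vk(D_\tau),\ \cF\cup(\{D_\tau\}\cap\cD)\bigr)
\]
belongs to $\fF(X)$.
\end{enumerate}
We write $\fR^G(X)$ and $\fR^c(X)$ for the sets of Demazure roots with $D_\tau\in\cD^G$ and $D_\tau\in\cD$, respectively.
\end{definition}

\begin{lemma}\label{lem_DR}
Let $\tau\in M$ satisfy \textup{(DR1)} and \textup{(DR2)}. Then \textup{(DR3)} fails if and only if $\tau$ is negative on the relative interior of some missing cone.
\end{lemma}

\begin{proof}
Suppose $\tau$ is negative on $\cC^\circ$ for a missing cone $(\cC,\cF)$. The cone $\cC$ is generated by $\vk(\mathcal S)$ for a subset $\mathcal S\subset\cD^B$ with $\mathcal S\cap\cD=\cF$. Since $\tau$ is nonpositive and nonzero on $\cC$, the set $\mathcal S$ contains $D_\tau$, and $\tau$ vanishes on the other generators. So $(\cC,\cF)$ is the extension of its proper face $(\cC\cap\tau^\perp,\cF\setminus\{D_\tau\})\in\fF(X)$, and (DR3) fails.

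Conversely, take $(\cK,\cF)$ of minimal dimension violating (DR3). Its extension is a strictly convex colored cone, and $\tau$ is negative on its relative interior. The faces of the extension are the faces of $(\cK,\cF)$ and their extensions. By minimality, all the proper ones lie in $\fF(X)$. If the extension were an uncolored ray, it would be the ray of $D_\tau\in\cD^G$ and would lie in $\fF(X)$. So it is a missing cone.
\end{proof}

\subsection{All \texorpdfstring{$B$}{B}-root subgroups}

Let
\[
\Gamma=\{\lambda\in M\mid\pr{\vk(D)}\lambda\ge0\text{ for all }D\in\cD^B\}
\]
be the weight monoid of $X$. For $\alpha\in\Omega$ and $\beta\in\Pi\setminus\Pi_L$ put
\[
d(\alpha,\beta)=\max\{j\ge0\mid\alpha-j\beta\in\Delta_u\cup\{0\}\}.
\]

\begin{theorem}\label{thm_hor}
Let $X$ be any horospherical $G$-variety and let $\mu\in\mathfrak X(T)$. The $B$-root subgroups of weight $\mu$ on $X$ correspond bijectively to the lines in the vector space with the following basis:
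\begin{enumerate}[label=\textup{(\alph*)}]
\item the field $f_\mu\partial_{\vk(D_\mu)}$, if $\mu\in\fR^G(X)$;
\item the fields $f_{\mu-\alpha}\varepsilon_\alpha$ for all $\alpha\in\Omega$ such that $\mu-\alpha\in\Gamma\cup\fR^c(X)$ and $\pr{\beta^\vee}\mu\ge d(\alpha,\beta)$ for all $\beta\in\Pi\setminus\Pi_L$.
\end{enumerate}
The vertical subgroups correspond to the lines in the span of the fields in \textup{(b)}.
\end{theorem}

\begin{proof}
The maps $gx_0\mapsto gtx_0$ with $t\in T$ extend to $G$-automorphisms of $X$ by Proposition~\ref{prop_aut}. So they preserve the vector space of Theorem~\ref{thm_main}. On $P_u\times Tx_0$ they act through the second factor, so the summands of \eqref{eq_xi} are eigenvectors with pairwise distinct weights. Hence it is enough to test single summands. We take $y_\beta=e_{-\beta}$, so that $q_{\beta,\mu}(z)=z^{\pr{\beta^\vee}\mu+1}$.

\emph{Case} 1: $\xi=f_\mu\partial_\nu$ with $\nu\ne0$. The vector $\xi(x_0)$ lies in the image of $\mathfrak t$ and is killed by every $\ad e_{-\beta}$. So (R3) says only that $\mu$ is dominant. Given (R2), this is equivalent to $D_\mu\in\cD^G$. By Lemma~\ref{lem_DR}, (R4) is then equivalent to (DR3). This gives (a).

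\emph{Case} 2: $\xi=f_\tau\varepsilon_\alpha$ with $\tau=\mu-\alpha\in M$. Condition (R3) requires, for each $\beta\in\Pi$, that $n=\pr{\beta^\vee}\mu\ge0$ and $(\ad e_{-\beta})^{n+1}e_\alpha\in\mathfrak s$. For $\beta\in\Pi_L$ this is automatic, since $n=\pr{\beta^\vee}\alpha$ and $e_\alpha$ is a highest weight vector for $L$. For $\beta\notin\Pi_L$ it is equivalent to $n\ge d(\alpha,\beta)$. This is clear from the description of $\mathfrak s$, except when $\alpha=\beta$ and $\beta^\vee\in\mathfrak s$. In that case $n=2$ and both conditions hold.

Assume (R1) and these inequalities. We estimate $\pr{\vk(D_\beta)}\tau=n-\pr{\beta^\vee}\alpha$. If $\alpha=\beta$, it is at least $-1$. If $\alpha\ne\beta$, let $\alpha-a\beta,\dots,\alpha+b\beta$ be the $\beta$-string through $\alpha$, so that $\pr{\beta^\vee}\alpha=a-b$. All roots in the string are positive, and all except possibly the lowest one involve $\beta$ and so lie in $\Delta_u$. Hence $d(\alpha,\beta)=a$, unless $\alpha-a\beta$ is a root of $L$, in which case $d(\alpha,\beta)=a-1$.

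Thus $\pr{\vk(D_\beta)}\tau\ge-1$ always. Equality is possible only when $\beta$ is the unique simple root outside $\Pi_L$ occurring in $\alpha$, hence for at most one $\beta$. So either $\tau\in\Gamma$, or $\tau$ satisfies (DR1) and (DR2) with $D_\tau$ a color. In the first case $\tau$ is nonnegative on all missing cones, so (R4) holds. In the second case (R4) is equivalent to $\tau\in\fR^c(X)$ by Lemma~\ref{lem_DR}. Since $\tau\in\Gamma\cup\fR^c(X)$ implies (R1), we obtain (b).
\end{proof}

The fields in (a) are those of the standard subgroups of \cite{AA,AZ2}. We therefore obtain \cite[Prop.~5.12]{AZ2} without the convexity hypothesis.

\begin{corollary}
On any horospherical variety $X$, every horizontal $B$-root subgroup has the same weight as a standard one. A divisor $D\in\cD^G$ is moved by some $B$-root subgroup if and only if $D=D_\mu$ for some $\mu\in\fR^G(X)$.
\end{corollary}

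\begin{remark}
If $\Pi_L=\varnothing$, then $d(\alpha,\beta)$ is the constant $c'(\alpha,\beta)$ of \cite[\S\,6]{AZ2}. In general it can be smaller, so the sufficient conditions of \cite[Prop.~6.6]{AZ2} are not necessary. For instance, let $G=\mathrm{Sp}_4$ act on $X=\PP^3$, and let $\beta$ and $\gamma$ be the short and long simple roots. For $\alpha=\beta+\gamma$ we have $d(\alpha,\beta)=0=\pr{\beta^\vee}\alpha$, while $c'(\alpha,\beta)=1$. The field $\varepsilon_\alpha$ is a highest weight vector of the $5$-dimensional complement of $\mathfrak{sp}_4$ in $\mathfrak{sl}_4$.
\end{remark}

\end{document}
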